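# Executions are strategies: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plummer and Cîrstea proved that the coalgebraic execution and trace semantics of a controller-versus-environment game consist exactly of the outcomes of finitely completing controller strategies. We give a short direct proof that covers nondeterministic and probabilistic environments, and executions and traces, at once. Reading the defining equation of the semantics from the leaves to the root gives one inclusion, and reading it from the root to the leaves gives the other. The proof needs no ω-cpo enrichment and no limit–colimit coincidence. It also re-proves the finality theorem by which the semantics is defined.

## 1. Previous work and what is new

Plummer and Cîrstea [10] model a game as a coalgebra for a composite monad $\widetilde{PT}$. Here $T$ is the finite non-empty powerset monad $Q$ or the finite distribution monad $D$. Their main theorem, "Executions are Strategies" [10, §6], states that
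$$\mathsf{exec}_c(x)=\bigcup_{\sigma\in\Sigma_c(x)}\mathsf{plays}^\sigma_c(x).$$
Their corollary "Traces via Strategies" is the corresponding statement for traces.

The only previous proof I know of is theirs. It has four stages.

1. The Kleisli category is shown to be ω-cpo-enriched, by separate calculations for $Q$ and $D$. Conditions on zero maps and local monotonicity are also checked.
2. The trace theorem of Hasuo, Jacobs and Sokolova [7] and the limit–colimit coincidence of Smyth and Plotkin [11] present the execution map as a mediating map into a limit.
3. The $n$-fold unfolding of the game is identified with the outcomes of an auxiliary class of $n$-step strategies, again separately for $Q$ and $D$.
4. A filtering proposition and two more lemmas compare $n$-step strategies, full strategies and the limit projections.

Two further propositions then transfer the result to traces.

Related work treats schedulers coalgebraically [8], compares trace equivalences for systems with nondeterminism and probability [3], and relates schedulers to mixed powerdomains [9]. Those papers concern different statements.

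**What is new.** The theorem is Plummer and Cîrstea's; the contribution here is a simpler proof of it at full strength. All four stages are replaced by the two short arguments of §3.3, which rest on a single invariant. They work directly with the strategies of [10], and never truncate, restrict or glue strategies.

No lemma of [10] is used. The outside inputs are the standard construction of the monad $\widetilde{PT}$, which is needed to state the theorem, and Tarski's theorem that a monotone self-map of a complete lattice has a fixed point [12]. The latter serves only to show that the semantics exists.

**Credit for ideas.** Building a strategy by handing a promised continuation value to each successor is the "self-generation" argument of Abreu, Pearce and Stacchetti for repeated games [1]. There, discounting makes the remainder tend to zero. Here, finiteness of supports makes it vanish after finitely many steps. The composition formula in §3.1 is a familiar description of convex powerset monads (compare [2, 3]), and we prove it in full.

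## 2. Definitions and statement

This section restates the definitions of [10] in a notation common to $Q$ and $D$.

### Collections

Take weights in the Boolean semiring $\{0,1\}$, where $1+1=1$, or in $\mathbb R_{\ge0}$. Let $TY$ be the set of finitely supported weight functions $u$ on $Y$ with $\sum_yu(y)=1$. The two choices give $T=Q$ and $T=D$. In both, every support is finite and non-empty.

Write $[y]$ for the point mass at $y$. For $u\in TY$ and $V:\operatorname{supp}u\to TZ$, put
$$u\triangleright V=\sum_{y\in\operatorname{supp}u}u(y)\,V(y)\in TZ .$$
Then
$$(u\triangleright V)\triangleright V'=u\triangleright\big(y\mapsto V(y)\triangleright V'\big),
\qquad
\operatorname{supp}(u\triangleright V)=\bigcup_{y\in\operatorname{supp}u}\operatorname{supp}V(y).\tag{1}$$
A function $f$ acts by $Tf(u)=u\triangleright(y\mapsto[f(y)])$. The multiplication of $T$ is $\mu(\Phi)=\Phi\triangleright\mathrm{id}$.

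### The composite monad

A set $U\subseteq TY$ is *convex* if $u\triangleright V\in U$ whenever $V$ takes its values in $U$. Let $MY=\widetilde{PT}\,Y$ be the set of convex subsets of $TY$, including $\emptyset$. It is closed under arbitrary intersections, so it is a complete lattice under inclusion.

The weak distributive law $\delta:TP\to PT$ is
$$\delta(w)=\{\,w\triangleright\varphi:\ \varphi(U)\in TU\text{ for all }U\in\operatorname{supp}w\,\}.$$
It makes $M$ a monad [4, 5, 6], with unit $y\mapsto\{[y]\}$ and Kleisli composition
$$(g\odot f)(z)=\{\,\mu(\Phi):\ u\in f(z),\ \Phi\in\delta(Tg(u))\,\}.$$

### Games and their semantics

Let $X$, $A$ and $B$ be arbitrary sets of states, continuing observations and terminating observations. We regard them as disjoint alphabets and write products as concatenation. If $\rho$ is a word and $u$ is a collection of words, $\rho u$ is obtained by prefixing $\rho$ to each word. We put $\rho U=\{\rho u:u\in U\}$.

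Let $HY=B+AY$ and $H_XY=XB+XAY$. A *game* is any map $c:X\to MHX$. Put $c^*(x)=x\,c(x)\in MH_XX$.

Let $F$ be an iterate of $H$ or $H_X$. An element of $FY$ is either a terminated word $\chi$, or a word $\rho y$ with $y\in Y$. The Kleisli extension $\overline F$ acts on $f:Y\to MZ$ by
$$\overline Ff(\chi)=\{[\chi]\},\qquad \overline Ff(\rho y)=\rho\,f(y).\tag{2}$$

Let $E=(XA)^*XB$. Concatenation identifies $H_XE$ with $E$, and $H(A^*B)$ with $A^*B$. The maps $\mathsf{exec}_c:X\to ME$ and $\mathsf{tr}_c:X\to M(A^*B)$ are the unique coalgebra morphisms into the resulting Kleisli coalgebras. That is, they are the unique solutions $e$ of
$$e=\overline{H_X}e\odot c^*
\qquad\text{and}\qquad
e=\overline He\odot c,\tag{3}$$
respectively. We will prove existence and uniqueness rather than assume them.

### Strategies

Put
$$L_n=H_X^nX=(XA)^{<n}XB+(XA)^nX.$$
Words in the first summand are *complete*, and words in the second are *partial*. The *legal moves* at a word are
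$$m(\chi)=\{[\chi]\}\quad(\chi\text{ complete}),\qquad m(\rho y)=\rho y\,c(y)\quad(y\in X).$$
Thus $m=\overline{H_X^n}c^*$ on $L_n$.

Each $q\in L_{n+1}$ has exactly one prefix in $L_n$, its *parent*, which may be $q$ itself. A legal move at $p\in L_n$ is supported on words of $L_{n+1}$ with parent $p$.

A *strategy from $x$* is a sequence of maps $\sigma_{n+1}:R_n\to TL_{n+1}$, for $n\ge0$, such that
$$\sigma_{n+1}(p)\in m(p),\qquad R_0=\{x\},\qquad R_{n+1}=\bigcup_{p\in R_n}\operatorname{supp}\sigma_{n+1}(p).$$
In [10], $R_n$ is written $\mathrm{Im}(\sigma_n)$. That paper also requires the parent map to send $\sigma_{n+1}(p)$ to $[p]$, which every legal move satisfies. Let $\Sigma_c(x)$ be the set of strategies from $x$.

The *partial outcomes* of $\sigma$, written $\mathsf{plays}^\sigma_n(x)$ in [10], are
$$\pi_0=[x],\qquad \pi_{n+1}=\pi_n\triangleright\sigma_{n+1}.$$
By (1), $\operatorname{supp}\pi_n=R_n$. The *completed outcome* is the following join in $ME$:
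$$\mathsf{plays}^\sigma_c(x)=\bigvee_{n}\ \overline{H_X^n}(!)\odot\{\pi_n\}.\tag{4}$$
Here $!:X\to M\emptyset$ is constantly $\emptyset$, we regard $H_X^n\emptyset$ as a subset of $E$, and $\{\pi_n\}$ is read as a Kleisli arrow from a one-point set.

Let $\mathrm{er}$ be the map on words that erases all letters from $X$.

> **Theorem** (Plummer and Cîrstea). Let $T=Q$ or $D$, and let $c$ be any game. Each equation in (3) has exactly one solution, and for every $x\in X$,
> $$\mathsf{exec}_c(x)=\bigcup_{\sigma\in\Sigma_c(x)}\mathsf{plays}^\sigma_c(x),\qquad
> \mathsf{tr}_c(x)=\Big\{T\mathrm{er}(v):\ v\in\bigcup_{\sigma\in\Sigma_c(x)}\mathsf{plays}^\sigma_c(x)\Big\}.$$

The sets $c(x)$ may be empty or infinite, and need not be finitely generated or topologically closed.

## 3. Proof

The first two subsections spell out the definitions. The argument itself is in the third.

### 3.1 Kleisli composition

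For Kleisli arrows $f$ and $g$ of $M$,
$$(g\odot f)(z)=\{\,u\triangleright V:\ u\in f(z),\ V(y)\in g(y)\text{ for all }y\in\operatorname{supp}u\,\}.\tag{5}$$

To see this, fix $u$ and put $w=Tg(u)$, so that $w(U)=\sum_{g(y)=U}u(y)$. For $w\triangleright\varphi\in\delta(w)$ we have
$$\mu(w\triangleright\varphi)=\sum_Uw(U)\,v_U,\qquad\text{where }v_U=\mu(\varphi(U)).$$
Since $U$ is convex, $v_U$ ranges over exactly $U$. So the definition of $\odot$ yields exactly those $u\triangleright V$ in (5) for which $V$ has the form $V(y)=v_{g(y)}$.

Any other $V$ can be put in this form, without changing $u\triangleright V$, by averaging:
$$v_U=\sum_{y\in\operatorname{supp}u,\ g(y)=U}\frac{u(y)}{w(U)}\,V(y).$$
This average lies in $U$ by convexity, which proves (5).

### 3.2 The two sides of the theorem

**Outcomes.** Call $\sigma$ *finitely completing* if $R_n\subseteq E$ for some $n$. The only legal move at a complete word $\chi$ is $[\chi]$, so then $\pi_k=\pi_n$ for all $k\ge n$. Call this eventual value $\operatorname{out}\sigma$.

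By (2) and (5), the $n$th term of (4) is $\{\pi_n\}$ if $R_n\subseteq E$, and is empty otherwise. Hence $\mathsf{plays}^\sigma_c(x)$ is $\{\operatorname{out}\sigma\}$ if $\sigma$ is finitely completing, and is empty otherwise.

**Equations.** For executions, let $o$ be the identity on words and let $W=E$. For traces, let $o=\mathrm{er}$ and $W=A^*B$.

By (2) and (5), the right side of the relevant equation in (3) is a monotone self-map of the complete lattice $(MW)^X$. So a solution exists by Tarski's theorem. Fix any solution $e$. The whole theorem, including uniqueness, follows once we show
$$e(x)=\{\,To(\operatorname{out}\sigma):\ \sigma\in\Sigma_c(x)\text{ finitely completing}\,\}.\tag{6}$$

Extend $e$ from states to complete and partial words by
$$e(\chi)=\{[o(\chi)]\},\qquad e(\rho y)=o(\rho)\,e(y).$$
Then, for every such word $p$,
$$e(p)=\{\,u\triangleright V:\ u\in m(p),\ V(q)\in e(q)\text{ for all }q\in\operatorname{supp}u\,\}.\tag{$\star$}$$
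For a state $p=y$, this is (3) written out using (2) and (5). Prefixing $o(\rho)$ to both sides gives the case $p=\rho y$. For complete $p$, both sides are $\{[o(p)]\}$.

### 3.3 The argument

Both inclusions in (6) use a strategy $\sigma$ from $x$ together with maps $V_k:R_k\to TW$ satisfying
$$V_k(p)=\sigma_{k+1}(p)\triangleright V_{k+1}\qquad(p\in R_k).\tag{7}$$
Think of $V_k(p)$ as the outcome promised once play has reached $p$. By (1), equation (7) implies $\pi_k\triangleright V_k=\pi_{k+1}\triangleright V_{k+1}$. So if (7) holds for all $k<n$, then
$$V_0(x)=\pi_n\triangleright V_n.\tag{8}$$

**From the leaves to the root ($\supseteq$).** Let $\sigma$ be a strategy with $R_n\subseteq E$. Put $V_n(p)=[o(p)]\in e(p)$ for $p\in R_n$, and define $V_{n-1},\dots,V_0$ by (7). By $(\star)$, each step preserves the property $V_k(p)\in e(p)$. Hence, by (8),
$$To(\operatorname{out}\sigma)=\pi_n\triangleright V_n=V_0(x)\in e(x).$$

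**From the root to the leaves ($\subseteq$).** Let $v\in e(x)$, and put $V_0(x)=v$. Suppose that $R_k$ and $V_k$ have been defined, with $V_k(p)\in e(p)$ for all $p\in R_k$. For each such $p$, $(\star)$ supplies a legal move $\sigma_{k+1}(p)$, and values $V_{k+1}(q)\in e(q)$ on its support, satisfying (7). Each $q$ has only one parent, so these choices do not conflict. This recursion defines a strategy $\sigma\in\Sigma_c(x)$.

Let $n$ be the greatest length of a word in the finite set $\operatorname{supp}v$, and let $p\in R_n$. By (8) and (1), $\operatorname{supp}V_n(p)$ is a non-empty subset of $\operatorname{supp}v$. If $p$ were partial, every word in this subset would contain at least $n$ letters from $A$ and one from $B$, because $V_n(p)\in e(p)$. Such a word is too long to lie in $\operatorname{supp}v$. So $R_n\subseteq E$, which forces $V_n(p)=[o(p)]$ for all $p\in R_n$. Now (8) reads $v=To(\operatorname{out}\sigma)$.

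This proves (6), and with it the theorem. ∎

## 4. Two complements

Neither of the following is needed for the proof above.

### An execution determines its strategy

The following is remarked without proof in [10, §6].

**Corollary.** The map $\sigma\mapsto\operatorname{out}\sigma$ is a bijection from the finitely completing strategies from $x$ onto $\mathsf{exec}_c(x)$.

*Proof.* Surjectivity is the theorem. Two strategies with the same outcome have the same $\pi_n$ for all large $n$. The parent map sends $\pi_{n+1}$ to $\pi_n$, so they have the same $\pi_n$, and the same $R_n$, for every $n$. Finally, if $q\in L_{n+1}$ has parent $p\in R_n$, then $\sigma_{n+1}(p)(q)=\pi_{n+1}(q)/\pi_n(p)$. So the two strategies are equal. ∎

### Why supports must be finite and non-empty

The termination argument in §3.3 uses both properties. Plummer and Cîrstea show that dropping either one violates a sufficient condition of [7]. In fact, dropping either one destroys uniqueness in (3) itself. Take $X=\{x\}$, $A=\{a\}$ and $B=\{b\}$, with the powerset weak distributive laws used in [10].

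- Let $T$ be the monad of all non-empty subsets, and let $c(x)=\{\{b,ax\}\}$. The trace equation is
$$e(x)=\{\{b\}\cup aS:\ S\in e(x)\}.$$
Both $\emptyset$ and $\{\{b,ab,aab,\dots\}\}$ solve it.
- Let $T$ be the monad of all finite subsets, and let $c(x)=\{\{ax\}\}$. The trace equation is
$$e(x)=\{aS:\ S\in e(x)\}.$$
Both $\emptyset$ and $\{\emptyset\}$ solve it.
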